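\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\title[The $G$-theory of group rings]{A decomposition of the $G$-theory of group rings for all finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture*}{Conjecture}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathfrak M}
\newcommand{\pp}{\mathfrak p}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
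\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Gb}{\overline{G}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}

\begin{abstract}
Hambleton, Taylor and Williams proposed an extension of Lenstra's decomposition of $G_n(RG)$ from abelian groups to all finite groups. Webb and Yao, and later Semikina, found counterexamples. We prove a decomposition of $G_n(\Z G)$ that holds for every finite group $G$ and every $n\ge0$. In it the central idempotents of $\Q G$ are replaced by idempotent virtual bimodules built from Adams operations. For an arbitrary noetherian ring $R$ the decomposition holds after inverting the Schur indices of $G$, and at each remaining prime it holds up to a long exact sequence. In particular, if $R$ is an algebra over the integers of a splitting field, then $G_n(RG)$ is the sum of the groups $G_n(R[1/\ord g])$ over the conjugacy classes of $G$. We also show that the weak form of the conjecture suggested by Semikina is true in all positive degrees and false in degree zero.
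\end{abstract}

\maketitle

\section*{Introduction}

For a left noetherian ring $R$ let $G_n(R)$ be the $n$-th $K$-group of the category of finitely generated left $R$-modules. If $G$ is a finite abelian group, then
\[
G_n(RG)\cong\bigoplus_{C}G_n\big(R\otimes\Z[\xi_{|C|},1/|C|]\big),
\]
where $C$ runs over the cyclic quotients of $G$ and $\xi_m$ is a root of unity of order $m$. This is due to Lenstra \cite{Le} for $n=0$ and to Webb \cite{We1}, \cite{We2} for $n>0$. So for the purposes of $G$-theory the ring $\Z G$ behaves like its maximal order, with different primes inverted in different components.

Hambleton, Taylor and Williams \cite{HTW} sought such a formula for all finite groups. For an irreducible rational representation $\rho$ let $D_\rho$ be its endomorphism algebra, let $\chi$ be one of its complex irreducible constituents, and put $\omega_\rho=|G/\ker\rho|/\chi(1)$. Let $\Lambda_\rho$ be a maximal $\Z[1/\omega_\rho]$-order in $D_\rho$.

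\begin{conjecture*}[Hambleton--Taylor--Williams]
For all finite groups $G$, noetherian rings $R$ and $n\geq 0$ one has $G_n(RG)\cong\bigoplus_\rho G_n(R\otimes\Lambda_\rho)$.
\end{conjecture*}

The conjecture is true for nilpotent groups \cite{HTW}, \cite{We3} and for groups of square-free order \cite{We4}. Using Keating's computation of $G_1(\Z G)$ \cite{Ke}, Webb and Yao \cite{WY} disproved it for $S_5$, and Semikina \cite{Sem} disproved it for $\mathrm{SL}(2,\mathbb F_3)$. Semikina also showed that the predicted rank of $G_1(\Z G)$ is always an upper bound. She raised the problem of correcting the formula, and suggested that $G_n(\Z G)$ might at least embed in the predicted group. In her thesis \cite{Sem2} she confirmed the predicted torsion in degree one and the predicted ranks in the other degrees.

In this paper we prove a formula that is valid for all finite groups. To state it, consider the ring $K_0(\Q G\otimes\Q G^{\op})$ of virtual $\Q G$-bimodules, with product $\otimes_{\Q G}$. It acts faithfully on the group $X$ of virtual characters of $G$. Let $\MM\subset\Q G$ be a maximal order, and put
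\[
\Gb_n(\MM[1/d])=\begin{cases}\operatorname{im}\big(G_n(\MM[1/d])\to K_n(\Q G)\big),&n\ge1,\\ K_0(\Q G)\oplus\Cl(\MM[1/d]),&n=0,\end{cases}
\]
where $\Cl$ is the kernel of the map from $G_0$ to $K_0(\Q G)$. Virtual bimodules act on these groups as well. Each simple factor of $\Q G$ is an idempotent bimodule $q_\rho$, and for $R=\Z$ the conjecture reads
$G_n(\Z G)\cong\bigoplus_\rho q_\rho\Gb_n(\MM[1/\omega_\rho])$.
We keep the shape of this formula and change the idempotents.

Let $\cD$ be the set of square-free divisors of $|G|$. For $g\in G$ and $m\ge1$ let $g_m$ be the product of the $p$-parts of $g$ over the primes $p\mid m$.

\begin{customthm}{A}\label{A}
Let $G$ be any finite group. There are orthogonal idempotents $\eps_d\in K_0(\Q G\otimes\Q G^{\op})$, $d\in\cD$, with sum $1$, such that for every $d\in\cD$
\[
\bigoplus_{c\mid d}\eps_cX=\{x\in X\mid x(g)=x(g_d)\text{ for all }g\in G\}.
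\]
They are unique up to simultaneous conjugation, and for all $n\ge0$
\[
G_n(\Z G)\cong\bigoplus_{d\in\cD}\eps_d\,\Gb_n(\MM[1/d]).
\]
\end{customthm}

We show that the pair $U_d=(\Q G,\eps_d)$ is a retract, by means of virtual bimodules, of an algebra containing a separable $\Z[1/d]$-order $B$. For any noetherian ring $R$ this singles out a direct summand $G_n(R[1/d];U_d)$ of $G_n(R\otimes B)$, which up to isomorphism does not depend on $B$. For $R=\Z$ it is the summand in Theorem~\ref{A}.

\begin{customthm}{B}\label{B}
Let $G$ be any finite group, let $s$ be the least common multiple of its Schur indices, and let $R$ be any left noetherian ring.
\begin{enumerate}
\item[(i)] For all $n\ge0$ we have
\[G_n(RG)[1/s]\cong\bigoplus_{d\in\cD}G_n(R[1/d];U_d)[1/s].\]
\item[(ii)] For every prime $\ell$ there is a long exact sequence
\[
\cdots\to\bigoplus_{\ell\nmid d}G_n(R[1/d];U_d)_{(\ell)}\to G_n(RG)_{(\ell)}\to\bigoplus_{\ell\mid d}G_n(R[1/d];U_d)_{(\ell)}\to\cdots.
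\]
If $\ell$ is invertible in $R$, it breaks into split short exact sequences.
\end{enumerate}
\end{customthm}

We prove both theorems with an arbitrary number field in place of $\Q$. Over a splitting field the result is especially simple.

\begin{customthm}{C}\label{C}
Let the number field $k$ be a splitting field for the finite group $G$, and let $R$ be a left noetherian algebra over the ring of integers of $k$. Then
\[
G_n(RG)\cong\bigoplus_{(g)}G_n\big(R[1/\ord g]\big)\qquad\text{for all }n\ge0,
\]
where $(g)$ runs over the conjugacy classes of $G$.
\end{customthm}

For symmetric groups this applies to every noetherian ring. For the group of Webb and Yao it gives
\[
G_n(RS_5)\cong G_n(R)\oplus G_n(R[\tfrac12])^{3}\oplus G_n(R[\tfrac13])\oplus G_n(R[\tfrac15])\oplus G_n(R[\tfrac16]).
\]
Our method also decides the weak conjecture at the end of \cite{Sem}.

\begin{customthm}{D}\label{D}
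Let $G$ be any finite group. For $n\ge1$ the group $G_n(\Z G)$ embeds in $\bigoplus_\rho G_n(\Lambda_\rho)$, and $G_0(\Z G)$ surjects onto $\bigoplus_\rho G_0(\Lambda_\rho)$. For $G=S_5\times C_{23}$ there is no embedding in degree zero.
\end{customthm}

Several earlier ideas enter the proofs. Heller and Reiner \cite{HR} described $G_0(\Z G)$ through a localization sequence, and comparing such sequences is the method of \cite{HTW} and of Webb's papers. Categories of separable algebras and virtual bimodules appear in the work of Merkurjev and Panin \cite{MP} and of Tabuada and Van den Bergh \cite{TV}. The operation $x(g)\mapsto x(g_d)$ is the classical device for lifting Brauer characters \cite[\S18.4]{Se}. Decompositions of equivariant $K$-theory over conjugacy classes are known from Vistoli \cite{Vi} when $|G|$ is invertible both in the base and in the $K$-groups. In Theorems~\ref{A} and~\ref{C} it is inverted in neither.

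In Section 1 we describe the summands. In Section 2 we reduce the comparison of $G$-groups to linear algebra on characters. The idempotents $\eps_d$ are constructed in Section 3, where the difficulty is to control Schur indices. Theorems~\ref{A}, \ref{B} and~\ref{C} are proved in Section 4, which also makes the summands explicit, and Theorem~\ref{D} is proved in Section 5.

\section{Virtual bimodules and $G$-theory}

Throughout, $k$ is a number field with ring of integers $\OO$, $\Gamma=\Gal(\bar k/k)$, and $R$ is a left noetherian $\OO$-algebra. Tensor products of algebras are taken over $\OO$. The letter $T$ denotes a subring of $\Q$, and $M_T=M\otimes_\Z T$. If $\pp$ is a maximal ideal of $\OO$, then $p$ is its residue characteristic.

\subsection{Algebras over a field}\label{fields}
Let $\kappa$ be $k$ or a residue field of $\OO$. For a finite-dimensional $\kappa$-algebra $A$ put $X(A)=G_0(\bar\kappa\otimes_\kappa A)$. The simple modules form a basis of $X(A)$, which the Galois group permutes. Thus $X=X(kG)$ is the group of virtual characters of $G$. For a field $E$ between $k$ and $\bar k$, let $X_E\subset X$ be the subgroup generated by the characters of $EG$-modules.

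Let $A$ and $A'$ be semisimple. Tensor product identifies $X(A'\otimes A^{\op})$ with $\Hom(X(A),X(A'))$. In this way $K_0(A'\otimes A^{\op})$ becomes a subgroup of the group of equivariant maps $X(A)\to X(A')$. We call its elements \emph{realizable}. Their $T$-linear combinations are called \emph{$T$-realizable}, or \emph{$\ell$-realizable} if $T=\Z_{(\ell)}$. Let $s(A)$ be the least common multiple of the indices of the simple factors of $A$, and let $s=s(kG)$. Recall that $s$ divides $|G|$.

\begin{lemma}\label{real}
\begin{enumerate}
\item[(i)] If $f\colon X(A)\to X(A')$ is equivariant, then $s(A)s(A')f$ is realizable. Over a finite field, $f$ itself is realizable.
\item[(ii)] Let $\kappa=k$ and let $A$ be commutative. An equivariant map $X(A)_T\to X_T$ is $T$-realizable if and only if it sends each basis element, with stabilizer $\Gal(\bar k/E)$ say, into $(X_E)_T$.
\item[(iii)] The inverse of a $T$-realizable automorphism of $X(A)_T$ is $T$-realizable.
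\end{enumerate}
\end{lemma}

\begin{proof}
The class of a simple bimodule is the sum of a Galois orbit multiplied by a Schur index, and this index divides $s(A)s(A')$. This gives (i). If $A=E$ is a field, then bimodules are $EG$-modules, which gives (ii). Part (iii) follows from the Cayley--Hamilton theorem.
\end{proof}

If $R$ is a $\kappa$-algebra, a realizable map induces maps $G_n(R\otimes A)\to G_n(R\otimes A')$, compatibly with sums and composition. This extends to non-semisimple algebras, because passing from $A$ to $A/J$, where $J$ is the radical, changes neither $X(A)$ nor $G_n(R\otimes A)$.

Let $P$ be a finite-dimensional $A'$-$A$-bimodule that is projective over $A$. Then the effect of $P\otimes_A-$ on $G_n(R\otimes A)$ is the map induced by its effect on $X(A)$. Indeed, on modules killed by $J$ the functor is given by $P/PJ$. We filter $P/PJ$ by the powers of the radical of $A'$ and apply the additivity theorem.

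\subsection{Orders}
By an \emph{order} we mean an $\OO[1/d]$-order $B$ in a semisimple $k$-algebra $kB$, for some $d\ge1$. It is separable if and only if for every $\pp\nmid d$ its completion is a product of matrix rings over unramified extensions of $\OO_\pp$. Separable orders are maximal, and all lattices over a maximal order are projective \cite{Re}.

Let $\OO'$ be $k$ or $\OO[1/m]$. Localization and d\'evissage \cite{Qu} give an exact sequence
\begin{equation}\label{loc}
\cdots\to\bigoplus_{\pp\OO'=\OO'}G_n(R/\pp R\otimes B)\to G_n(R\otimes B)\to G_n(\OO'\otimes R\otimes B)\xrightarrow{\partial}\cdots,
\end{equation}
which ends with a surjection in degree zero. Call a $B'$-$B$-bimodule \emph{exact} if it is finitely generated over $B'$ and flat over $B$. It defines an exact functor from finitely generated $R\otimes B$-modules to finitely generated $R\otimes B'$-modules, and a map of the sequences \eqref{loc}. An \emph{operator} is a $T$-linear combination of such maps.

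The sequences \eqref{loc} remain exact if we tensor with $T$, pass to the image of an idempotent operator, or invert an operator. For finite sums of groups obtained in this way the five lemma gives the following.

\begin{lemma}\label{fibre}
A map compatible with the sequences \eqref{loc} is bijective for all noetherian $\OO[1/m]$-algebras if it is bijective, in all degrees, for noetherian algebras over $k$ and over the fields $\OO/\pp$ with $\pp\nmid m$. \qed
\end{lemma}

For each $\pp$ fix a valuation $v_\pp\colon\bar k^\times\to\Q$ extending the normalized valuation of $k$. It defines the decomposition map $\delta_\pp\colon X(kB)\to X(B/\pp B)$. This map is equivariant for the decomposition group and commutes with exact bimodules. If $B$ is separable and $\pp\nmid d$, then $\delta_\pp$ is bijective. If $B=\OO G$, then $\delta_\pp$ is surjective, and its kernel consists of the virtual characters vanishing on all $p$-regular elements \cite[\S\S16.1, 18.3]{Se}.

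We need three known facts about $R=\OO$. For the last one see \cite{LW} and \cite[\S7.1]{Ku}; we include a short proof.

\begin{lemma}\label{arith}
Let $B$ be an $\OO[1/d]$-order.
\begin{enumerate}
\item[(i)] The groups $G_n(B)$ are finitely generated.
\item[(ii)] For $n\ge1$ the map $G_n(B)\to G_n(B[1/\ell])$ is bijective on $\ell$-primary torsion.
\item[(iii)] If all $\delta_\pp$ are surjective, then $G_n(B)\to K_n(kB)$ is injective for $n\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Kuku's theorem for $d=1$ \cite[\S7.1]{Ku} and \eqref{loc}. By Quillen's computation for finite fields, $G_n(B/\pp B)$ is finite of order prime to $p$ for $n\ge1$. It is free for $n=0$. So (ii) also follows from \eqref{loc}.

For (iii) we show that $G_n(B/\pp B)\to G_n(B)$ is zero. Choose a finite extension $E/k$ that splits $kB$ and has a residue field $\lambda$ above $\pp$ that splits $B/\pp B$. Transfer maps of finite fields are surjective in positive degrees. Hence
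$G_n(\lambda\otimes B)=G_0(\lambda\otimes B)\otimes_\Z K_n(\lambda)$ surjects onto $G_n(B/\pp B)$. By hypothesis $G_0(\lambda\otimes B)$ is generated by reductions $\bar L$ of $\OO_E\otimes B$-lattices $L$. The image of $[\bar L]\otimes x$ in $G_n(B)$ is the image of $x$ under
\[
K_n(\lambda)\to G_n(\OO_E[1/d])\xrightarrow{L\otimes-}G_n(B).
\]
The first arrow is zero by the theorems of Bass--Milnor--Serre and Soul\'e \cite[III.2.5, V.6.8]{Wb}.
\end{proof}

\subsection{The description of the summands}
Let $\cS$ be the category of pairs $(A,e)$, where $A$ is a semisimple $k$-algebra and $e\in K_0(A\otimes A^{\op})$ is an idempotent. The morphisms from $(A,e)$ to $(A',e')$ form the group $e'K_0(A'\otimes A^{\op})e$. Define $\cS(d)$ in the same way from separable $\OO[1/d]$-orders, and $\cS_T$ with $T$-coefficients.

\begin{lemma}\label{model}
The functor $\cS(d)\to\cS$ is full, and the composite of two morphisms in its kernel is zero. A pair $(A,e)$ lies in its essential image if and only if $e$ factors through $kB$ for some separable $\OO[1/d]$-order $B$.
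\end{lemma}

\begin{proof}
If $B$ and $B'$ are separable, so is $B'\otimes B^{\op}$. Its finitely generated projective modules are therefore its lattices, and the functor is full.

Let $[P]-[Q]$ and $[P']-[Q']$ be composable elements of the kernel. We may assume that $Q'\subset P'$, with quotient $M$ killed by some $m\ge1$. The lattices $P$ and $Q$ over a maximal order span isomorphic modules, so they are locally isomorphic \cite[\S18]{Re} and $P/mP\cong Q/mQ$. Hence the composite, which equals $[P\otimes M]-[Q\otimes M]$ in $G_0=K_0$, is zero.

If $e=ri$ is a factorization through $kB$, then $(A,e)\cong(kB,ier)$, and the idempotent $ier$ lifts modulo an ideal of square zero. The converse is clear.
\end{proof}

\begin{definition}
An object $U$ of $\cS$ is \emph{unramified outside $d$} if it comes from an object $(B,e)$ of $\cS(d)$, called a \emph{model} of $U$. We then put
\[G_n(R[1/d];U)=e\,G_n(R\otimes B).\]
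\end{definition}

By Lemma~\ref{model}, isomorphisms in $\cS$ lift to isomorphisms of models. So this group is well defined up to isomorphism. Likewise, after tensoring with $T$ it depends only on the isomorphism class of $U$ in $\cS_T$. For $U=(kB,1)$ it is $G_n(R\otimes B)$.

For a semisimple algebra $A$ with maximal $\OO$-order $\MM$, define $\Gb_n(\MM[1/d])$ as in the introduction.

\begin{lemma}\label{bar}
The assignment $A\mapsto\Gb_n(\MM[1/d])$ is an additive functor for virtual bimodules. If $U=(A,e)$ is unramified outside $d$, then $e\,\Gb_n(\MM[1/d])\cong G_n(\OO[1/d];U)$.
\end{lemma}

\begin{proof}
An $A'$-$A$-bimodule contains a full $\MM'[1/d]$-$\MM[1/d]$-lattice, and such a lattice is exact. This proves functoriality for $n\ge1$. The group $\Cl(\MM[1/d])$ is the cokernel of $\partial\colon K_1(A)\to\bigoplus_{\pp\nmid d}G_0(\MM/\pp\MM)$. Each single component $\partial_\pp$ is surjective, since one-sided ideals in the localization of $\MM$ at $\pp$ are principal \cite[\S18]{Re}. So the map induced on $G_0(\MM/\pp\MM)$, and hence on $\Cl$, is determined by the map on $K_1(A)$. This proves functoriality for $n=0$.

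For the second claim we may now replace $(A,e)$ by the generic fibre of a model $(B,e)$. For $n\ge1$ use Lemma~\ref{arith}(iii). For $n=0$ apply $e$ to the sequence $0\to\Cl(B)\to G_0(B)\to K_0(kB)\to0$, whose last term is free.
\end{proof}

\section{Comparing $G$-groups by means of characters}

For $m\ge1$ define an operation on class functions by
\[(\alpha_mx)(g)=x(g_m).\]
There is an integer $N\geq 1$ with $g_m=g^N$ for all $g\in G$, so $\alpha_m$ is an Adams operation. Adams operations are integral polynomials in exterior powers. Hence $\alpha_m$ is an equivariant endomorphism of $X$ that preserves every $X_E$. It also preserves the subgroup $RO(G)$ generated by the characters of real representations. By the Frobenius--Schur criterion this subgroup does not depend on the embedding $\bar k\subset\mathbb C$.

\begin{lemma}\label{lift}
Let $B$ be a separable $\OO[1/d]$-order, and let $f\colon X\to X(kB)$ be realizable with $f=f\alpha_d$. Then $f$ is induced by a difference of exact $B$-$\OO G$-bimodules.
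\end{lemma}

\begin{proof}
Put $\mathfrak A=B\otimes\OO G^{\op}$, so that $f\in K_0(k\mathfrak A)$. It suffices to lift $f$ to $K_0(\mathfrak A)$.

Let $\pp\nmid d$. The completion of $B$ is a product of matrix rings over the integers $\OO_L$ of local fields $L$. By Morita equivalence $f$ gives a virtual right $LG$-module $W$ for each factor. The linear form $V\mapsto\dim(W\otimes_GV)$ is a coordinate of $f$, so it factors through $\alpha_d$. Therefore the character of $W$ vanishes at all $g$ with $g\ne g_d$, and in particular at all elements of order divisible by $p$. A virtual $LG$-module with this property comes from a virtual projective $\OO_LG$-module \cite[\S16.2, Theorem 37]{Se}. Thus $f$ lifts to $K_0(\mathfrak A_\pp)$.

Add to $f$ the class of a large free module. Then $f$ is the class of a module $V$ such that $V_\pp$ contains a full projective $\mathfrak A_\pp$-lattice for each $\pp\nmid d$ dividing $|G|$. Choose a lattice in $V$ with these finitely many completions. At the other primes $\mathfrak A_\pp$ is separable. So the lattice is projective at every prime, hence projective.
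\end{proof}

\begin{definition}
A \emph{ramification datum} is a finite family $(q_j,d_j)$, where the $q_j$ are orthogonal realizable idempotents of $X$ with sum $1$, and $U_j=(kG,q_j)$ is unramified outside $d_j$. It is \emph{balanced} if, for every prime $p$, the rank of $\bigoplus_{p\nmid d_j}q_jX$ is the number of $p$-regular classes of $G$. An equivariant automorphism $w$ of $X_T$ is \emph{$m$-adapted} if $q_jw=q_jw\alpha_{md_j}$ for all $j$.
\end{definition}

Fix a ramification datum and models $(B_j,e_j)$ of the $U_j$. Let $w$ be $m$-adapted, let $\pp\nmid m$, and put $\kappa=\OO/\pp$. If $p\nmid d_j$, then $\alpha_{md_j}$ kills the kernel of $\delta_\pp\colon X\to X(\kappa G)$. Hence $w$ induces an equivariant surjection
\begin{equation}\label{wbar}
w_\pp\colon X(\kappa G)_T\longrightarrow\bigoplus_{p\nmid d_j}q_jX_T\cong\bigoplus_je_jX(B_j/\pp B_j)_T.
\end{equation}
If the datum is balanced, the two sides have the same rank and $w_\pp$ is bijective.

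\begin{proposition}\label{compare}
Let $w$ be $m$-adapted and $T$-realizable. For noetherian $\OO[1/m]$-algebras $R$ there are maps
\[
F\colon G_n(RG)_T\to\bigoplus_jG_n(R[1/d_j];U_j)_T,
\]
compatible with \eqref{loc}. They are bijective if $R$ is a $k$-algebra. If the datum is balanced, they are bijective for all $R$.
\end{proposition}

\begin{proof}
Consider $q_jw$ as a map $X_T\to e_jX(kB_j)_T$. After clearing denominators, Lemma~\ref{lift} applied to $B_j[1/m]$ lifts it to an operator. Compose this operator with $e_j$ to get the $j$-th component of $F$.

For $k$-algebras, $F$ is induced by $w$ and is bijective by Lemma~\ref{real}(iii). For $\OO/\pp$-algebras it is induced by $w_\pp$, by Section~\ref{fields} and because exact bimodules commute with $\delta_\pp$. In the balanced case $w_\pp$ has an equivariant inverse, which is $T$-realizable by Lemma~\ref{real}(i). Lemma~\ref{fibre} finishes the proof.
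\end{proof}

For $R=\OO$ and $n=0$, reduced norms allow us to do without realizability.

\begin{proposition}\label{zero}
Let $w$ be a $1$-adapted automorphism of $X$. If $k$ has a real place, assume that $w$ maps $RO(G)$ into itself. Then there is a surjection
\[G_0(\OO G)\to\bigoplus_jG_0(\OO[1/d_j];U_j),\]
which is bijective if the datum is balanced.
\end{proposition}

\begin{proof}
For any order $B$ the group $G_0(B)$ is the direct sum of $K_0(kB)$ and the cokernel of $\partial\colon K_1(kB)\to\bigoplus_\pp G_0(B/\pp B)$. Since $K_0(kG)=\bigoplus q_jK_0(kG)$, we only have to compare cokernels.

Extension of scalars gives the reduced norm
\[K_1(kB)\to K_1(\bar k\otimes B)^\Gamma=(X(kB)\otimes_\Z\bar k^\times)^\Gamma.\]
By the theorems of Wang and Hasse--Schilling--Maass it is injective, and its image is defined by positivity at the real places where $kB$ ramifies \cite[(45.3)]{CR}. The group $G_0(B/\pp B)$ consists of the Galois invariants in $X(B/\pp B)$. With these identifications
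\begin{equation}\label{boundary}
\partial_\pp=\delta_\pp\otimes v_\pp .
\end{equation}
To see this, extend scalars to a finite splitting field $E$. This multiplies the boundary by the ramification index. Over $E$ the boundary of $[V]\otimes a$ is the normalized valuation of $a$ times the class of the reduction of a lattice in $V$.

Write elements of $(X\otimes\bar k^\times)^\Gamma$ as families $(x_\psi)$ indexed by the irreducible characters. Then $(wx)_\chi=\prod_\psi x_\psi^{\langle w\psi,\chi\rangle}$. We claim that $w$ preserves $K_1(kG)$. Fix an embedding $\bar k\subset\mathbb C$ under which $k$ is real, and suppose that $x_\psi>0$ for all symplectic $\psi$. Let $\chi$ be symplectic. For orthogonal $\psi$ the number $x_\psi$ is real, and the exponent $\langle w\psi,\chi\rangle$ is even because $w\psi\in RO(G)$. The non-real $\psi$ come in pairs with equal exponents and conjugate values $x_\psi$. Hence $(wx)_\chi>0$, as claimed. Since $w^{-1}\in\Z[w]$, the map $w$ is an automorphism of $K_1(kG)$.

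By \eqref{wbar} and \eqref{boundary} the square
\[
\begin{CD}
K_1(kG)@>{\partial_\pp}>>G_0(\kappa G)\\
@V{w}V{\cong}V@VV{w_\pp}V\\
\bigoplus_je_jK_1(kB_j)@>{\partial_\pp}>>\bigoplus_je_jG_0(B_j/\pp B_j)
\end{CD}
\]
commutes for each $\pp$. The lower arrow is surjective, as in the proof of Lemma~\ref{bar}, so the right arrow is surjective. In the balanced case the right arrow is obtained from an equivariant bijection by taking invariants, so it is bijective. Now sum over $\pp$ and take cokernels.
\end{proof}

\section{The construction of the idempotents}

We have $\alpha_c\alpha_d=\alpha_{\gcd(c,d)}$. Hence, with $\mu$ the M\"obius function, the maps
\[\pi_d=\sum_{c\mid d}\mu(d/c)\,\alpha_c\qquad(d\in\cD)\]
are orthogonal idempotents with sum $1$, and $\alpha_d=\sum_{c\mid d}\pi_c$. Put $L_d=\pi_dX$.

Let $Y_d$ be the set of conjugacy classes of elements whose order has the same prime divisors as $d$. An element of $L_d\otimes_\Z\bar k$ is fixed by $\alpha_d$ and vanishes on $Y_c$ for each proper divisor $c$ of $d$. It is therefore determined by its values on $Y_d$. Comparing the total ranks, we get
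\begin{equation}\label{rank}
L_d\otimes\Q\cong\Q[Y_d]
\end{equation}
as $\Gamma$-modules, where $\Gamma$ acts on $Y_d$ through power maps.

The idempotents $\pi_d$ need not be realizable (see Section 6), so we have to move them. Call a family $(\eps_d)_{d\in\cD}$ of orthogonal equivariant idempotents of $X_T$ \emph{admissible} if $\bigoplus_{c\mid d}\eps_cX_T=\alpha_dX_T$ for all $d\in\cD$. The aim of this section is the following result.

\begin{theorem}\label{idem}
There is an admissible family $(\eps_d)$ of realizable idempotents of $X$. For any such family, $(\eps_d,d)_{d\in\cD}$ is a balanced ramification datum.
\end{theorem}

The proof needs four lemmas. The first one also gives the uniqueness in Theorem~\ref{A}.

\begin{lemma}\label{unique}
If $(\eps_d)$ and $(\eps'_d)$ are admissible, then $w=\sum_d\eps_d\eps'_d$ is unipotent, and $w\eps'_d=\eps_dw$ for all $d$.
\end{lemma}

\begin{proof}
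Let $x\in\eps'_dX_T\subset\alpha_dX_T$. Then $x-wx=x-\eps_dx$ lies in the sum of the $\alpha_cX_T$ over the proper divisors $c$ of $d$. So $w-1$ is nilpotent. The second claim is clear.
\end{proof}

Fix a prime $\ell$. A group is $\ell$-hyperelementary if it has the form $C\rtimes P$, where $C$ is cyclic of order prime to $\ell$ and $P$ is an $\ell$-group. By the $\ell$-local form of Solomon's induction theorem (see \cite[(15.10)]{CR} and its proof), $1_G=\sum_Ha_H\Ind_H^G1_H$ with $a_H\in\Z_{(\ell)}$ and $H$ running over the $\ell$-hyperelementary subgroups. Thus
\begin{equation}\label{solomon}
x=\sum_Ha_H\Ind_H^G\Res^G_Hx\qquad(x\in X).
\end{equation}
Let $I_d$ be the two-sided ideal of $K_0(kG\otimes kG^{\op})$ consisting of the elements that factor through $kB$ for some separable $\OO[1/d]$-order $B$.

\begin{lemma}\label{with}
If $\ell\mid m$, then $\alpha_m$ is $\ell$-realizable and lies in $(I_m)_{(\ell)}$. Moreover, it is induced by a $\Z_{(\ell)}$-linear combination of exact $\OO G$-bimodules.
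\end{lemma}

\begin{proof}
Let $H=C\rtimes P$ be $\ell$-hyperelementary. Write $C=C_m\times C'$, where $C_m=\{c_m\mid c\in C\}$. Put $H_m=C_m\rtimes P$, and let $r_H\colon H\to H_m$ be the retraction with kernel $C'$. For $h\in H$ we have $r_H(h)=r_H(h_m)$. By Hall's theorem $h_m$ is conjugate to an element of $H_m$. So $r_H(h)$ is conjugate to $h_m$, and \eqref{solomon} gives
\[\alpha_m=\sum_Ha_H\,\Ind_H^G\circ\, r_H^*\circ\Res^G_{H_m}.\]
Induction and restriction are given by exact bimodules, and $\OO[1/m]H_m$ is separable.
\end{proof}

When $\ell\nmid d$ only a one-sided statement remains true.

\begin{lemma}\label{without}
Let $\ell\nmid d$, and let $x\in\alpha_dX$ take its values in a field $E\supset k$. Then $x\in(X_E)_{(\ell)}$.
\end{lemma}

\begin{proof}
By \eqref{solomon} we may assume that $G=C\rtimes P$ is $\ell$-hyperelementary. The restriction of $x$ to $C$ is an integral combination of orbit sums for the action of $P\times\Gal(\bar k/E)$ on the linear characters of $C$. Each orbit sum is the character of a $P$-stable ideal of $EC$. This ideal becomes an $EG$-module when $P$ acts by conjugation. Hence some $y\in X_E$ agrees with $x$ on $C$. Since $g_d\in C$ for all $g\in G$, we get $x=\alpha_dx=\alpha_dy\in X_E$.
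\end{proof}

\begin{lemma}\label{retract}
Let $d\in\cD$ and $\ell\nmid d$. Then $(I_d)_{(\ell)}$ contains an idempotent whose image is $(L_d)_{(\ell)}$.
\end{lemma}

\begin{proof}
We localize all lattices at $\ell$. Let $J\subset\Gamma$ be the subgroup fixing all roots of unity of order dividing a power of $d$. Then $L_d\subset X^J$. The sums of the $J$-orbits of irreducible characters form a basis of $X^J$, which $\Gamma/J$ permutes. So $X^J=X(A)$ for a product $A$ of fields that are unramified over $k$ outside $d$. The map $f\colon X(A)\to X$ given by $\pi_d$ is $\ell$-realizable, by Lemmas~\ref{without} and~\ref{real}(ii).

It suffices to find an $\ell$-realizable map $g\colon X\to X(A)$ that is the identity on $L_d$, for then $fg$ is the required idempotent. We may replace $k$ by an extension $k'$ of degree prime to $\ell$. Indeed, if $g'$ is a solution over $k'$, then restriction of scalars realizes the sum of its $[k':k]$ conjugates, and we can divide by $[k':k]$. Thus we may assume that $\Gamma$ acts on $X$ through an abelian $\ell$-group $Q$.

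A transitive permutation module $\Z_{(\ell)}[Q/Q']$ has a local endomorphism ring. By the Krull--Schmidt theorem the summand $L_d$ of $X$ is a direct sum of such modules. Let $q$ be the projection of $X$ onto the span of the irreducible characters whose Schur index is prime to $\ell$. We claim that no component of
\[1-q\colon L_d\to(1-q)X\]
from a transitive summand to the span of a Galois orbit of irreducible characters is an isomorphism. Otherwise the two orbits have the same stabilizer, with fixed field $E$ say. Then $E=k(\chi)$ for every $\chi$ in the second orbit, so the Schur index of $\chi$ over $E$ is still divisible by $\ell$. By Lemma~\ref{without}, the multiplicity of $\chi$ in every element of the first summand is divisible by $\ell$. This contradicts surjectivity.

Consequently the endomorphism $\pi_d(1-q)$ of $L_d$ lies in the radical of $\End_Q(L_d)$. So $h=\pi_dq|_{L_d}$ is invertible. The map $g=h^{-1}\pi_dq$ is the identity on $L_d$. It factors through the projection to a factor of $kG$ whose indices are prime to $\ell$, so it is $\ell$-realizable by Lemma~\ref{real}(i).
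\end{proof}

\begin{proof}[Proof of Theorem~\ref{idem}]
We first construct, for each prime $\ell$, an admissible family $(\eps^\ell_d)$ on $X_{(\ell)}$ with $\eps_d^\ell\in(I_d)_{(\ell)}$. If $\ell\nmid|G|$, all equivariant endomorphisms are $\ell$-realizable, and by Lemma~\ref{retract} we can take $\eps^\ell_d=\pi_d$.

Let $\ell$ divide $|G|$, and let $d\in\cD$ be prime to $\ell$. The idempotent
\begin{equation}\label{eta}
\eta_d=\pi_d+\pi_{\ell d}=\sum_{c\mid d}\mu(d/c)\,\alpha_{\ell c}
\end{equation}
lies in $(I_{\ell d})_{(\ell)}$ by Lemma~\ref{with}. Let $\theta_d$ be the idempotent of Lemma~\ref{retract}. Put $u_d=\theta_d\pi_{\ell d}$, so that $u_d=\pi_du_d\pi_{\ell d}$, and put
\[
\eps^\ell_d=\theta_d\eta_d=\pi_d+u_d,\qquad\eps^\ell_{\ell d}=\eta_d-\eps^\ell_d=\pi_{\ell d}-u_d.
\]
These elements lie in $(I_d)_{(\ell)}$ and $(I_{\ell d})_{(\ell)}$ respectively. The sum $u^\ell=\sum_du_d$ has square zero, and
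\[\eps^\ell_c=(1+u^\ell)^{-1}\pi_c(1+u^\ell)\qquad\text{for all }c\in\cD.\]

Let $N$ be the group of equivariant endomorphisms of $X$ that send each $L_d$ into the sum of the $L_c$ over the proper divisors $c$ of $d$. Its elements are nilpotent, and conjugation by $1+u$ with $u\in N_T$ takes $(\pi_d)$ to an admissible family. Since $u^\ell\in N_{(\ell)}$, the family $(\eps^\ell_d)$ is admissible.

By the Chinese remainder theorem choose $u\in N$ with $u\equiv u^\ell$ modulo $s^2N_{(\ell)}$ for all $\ell$ dividing $|G|$. Put $\eps_d=(1+u)^{-1}\pi_d(1+u)$. Then $\eps_d\equiv\eps^\ell_d$ modulo $s^2\End_\Gamma(X)_{(\ell)}$ for every prime $\ell$. By Lemma~\ref{real}(i), $\eps_d$ is $\ell$-realizable for every $\ell$, and so it is realizable.

Now let $(\eps_d)$ be any realizable admissible family. By Lemma~\ref{unique} it is conjugate to $(\eps^\ell_d)$ by an $\ell$-realizable unit. Hence $\eps_d\in(I_d)_{(\ell)}$ for all $\ell$, and therefore $\eps_d\in I_d$. By Lemma~\ref{model}, $(kG,\eps_d)$ is unramified outside $d$. Finally $\eps_dX\cong L_d$ has rank $|Y_d|$, so the datum is balanced.
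\end{proof}

\section{The decomposition}

\subsection{The proofs of the main theorems}
Fix $(\eps_d)$ as in Theorem~\ref{idem} and put $U_d=(kG,\eps_d)$. By Lemma~\ref{unique} the map
\[w=\sum_{d\in\cD}\eps_d\pi_d\]
is an automorphism of $X$. It is $1$-adapted, because $\eps_dw=\eps_d\pi_d$ and $\pi_d=\pi_d\alpha_d$.

\begin{proof}[Proof of Theorem~\ref{B}]
The map $w$ is $\Z[1/s]$-realizable by Lemma~\ref{real}(i). So (i) follows from Proposition~\ref{compare}.

In (ii) we may assume, by (i), that $\ell$ divides $|G|$. We localize all groups at $\ell$, and let $d$ run over the elements of $\cD$ prime to $\ell$. By \eqref{eta} and Lemma~\ref{with}, $\eta_d$ is induced by an operator $\tilde\eta_d$ on $G_*(RG)$. Put
\[H^d_n(R)=G_n(RG)[\tilde\eta_d^{-1}].\]
If $R$ is an algebra over $k$ or over $\kappa=\OO/\pp$, then $\tilde\eta_d$ acts through the map induced by $\eta_d$ on $X$ or on its quotient $X(\kappa G)\cong\bigoplus_{p\nmid c}L_c$. In these cases the $\tilde\eta_d$ are orthogonal idempotents with sum $1$, and in the second case $\tilde\eta_d=0$ if $p\mid d$. Lemma~\ref{fibre} and \eqref{loc} now give, for all $R$,
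\[G_n(RG)\cong\bigoplus_dH^d_n(R)\cong\bigoplus_dH^d_n(R[1/d]).\]
It remains to construct, for a ring $R$ in which $d$ is invertible, an exact sequence
\begin{equation}\label{les}
\cdots\to G_n(R;U_d)\to H^d_n(R)\to G_n(R[1/\ell];U_{\ell d})\to G_{n-1}(R;U_d)\to\cdots.
\end{equation}

For $c\in\{d,\ell d\}$ the morphism $\eps^\ell_c\eps_c$ maps $U_c$ isomorphically onto $(kG,\eps^\ell_c)$, by Lemma~\ref{unique}. Let $(B_c,e_c)$ be a model of $U_c$. Represent this morphism by $kG$-$kB_c$-bimodules and choose lattices in them. The lattices are exact, since $B_c$ is maximal. When $c$ is invertible in $R$ we obtain maps
\[\phi_c\colon G_n(R;U_c)\to G_n(RG)\to H^d_n(R),\]
compatible with \eqref{loc}. They have two properties.
\begin{enumerate}
\item[(a)] If $R$ is an $\OO/\pp$-algebra with $p=\ell$, then $\phi_d$ is bijective. Indeed, $\eps^\ell_dX=L_d$, and $\delta_\pp$ maps $L_d$ isomorphically onto $\eta_dX(\kappa G)$.
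\item[(b)] If $\ell$ is invertible in $R$, then $(\phi_d,\phi_{\ell d})$ is bijective. Indeed, $\eps^\ell_d+\eps^\ell_{\ell d}=\eta_d$, and for $p\nmid\ell d$ the map $\delta_\pp$ sends $\eta_dX$ isomorphically onto $\eta_dX(\kappa G)$. So Lemma~\ref{fibre} applies.
\end{enumerate}
Apply $\phi_d$ to the sequences \eqref{loc} for $\OO'=\OO[1/\ell]$. By (a) every third map is bijective, so we get a Mayer--Vietoris sequence
\[
\cdots\to G_n(R;U_d)\to H^d_n(R)\oplus G_n(R[1/\ell];U_d)\to H^d_n(R[1/\ell])\to\cdots.
\]
By (b) the last term is $G_n(R[1/\ell];U_d)\oplus G_n(R[1/\ell];U_{\ell d})$. Cancelling the two copies of $G_n(R[1/\ell];U_d)$ leaves \eqref{les}. The splitting statement is (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Here $s=1$ and $\Gamma$ acts trivially on $X$. By \eqref{rank} and Lemma~\ref{real}(i), any basis of $\eps_dX$ gives an isomorphism between $U_d$ and a product of $|Y_d|$ copies of $k$. So $G_n(R[1/d];U_d)\cong G_n(R[1/d])^{|Y_d|}$. Now apply Theorem~\ref{B}(i).
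\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Existence and uniqueness of the idempotents are Theorem~\ref{idem} and Lemma~\ref{unique}. By Lemma~\ref{bar} we must show that
\[G_n(\OO G)\cong\bigoplus_{d\in\cD}G_n(\OO[1/d];U_d).\]

Let $n\ge1$. Both sides are finitely generated, and they have the same rank by Theorem~\ref{B}(i). By Lemma~\ref{arith}(ii), their $\ell$-primary torsion subgroups do not change when $\OO$ is replaced by $\OO[1/\ell]$. So these subgroups are isomorphic by Theorem~\ref{B}(ii). This holds for every $\ell$, and the groups are isomorphic.

Let $n=0$. The maps $\pi_d$ preserve $RO(G)$. If $k$ has a real place, so do the $\eps_d$, since they are given by virtual bimodules over a subfield of $\mathbb R$. Hence Proposition~\ref{zero} applies to $w$.
\end{proof}

\subsection{Explicit forms of the summands}
From now on $k=\Q$. Let $\Delta$ be the Galois group of the field generated by all character values of $G$. For a cyclic subgroup $C\subset G$, the normalizer $N_G(C)$ acts on $\Z[\xi_{|C|}]$ through $\operatorname{Aut}(C)=(\Z/|C|)^\times$.

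\begin{corollary}\label{explicit}
Let $\ell$ be a prime that does not divide $s$.
\begin{enumerate}
\item[(i)] If $\ell$ is odd, $i\ge2$ and $j\in\{1,2\}$, then
\[G_{2i-j}(\Z G)\otimes\Z_\ell\cong\bigoplus_{d\in\cD}H^j_{\mathrm{\acute et}}\big(\Z[1/\ell d],L_d\otimes\Z_\ell(i)\big).\]
\item[(ii)] If the Sylow $\ell$-subgroup of $\Delta$ is cyclic, then for all noetherian $R$ and all $n$
\[G_n(RG)_{(\ell)}\cong\bigoplus_{(C)}G_n\big(R\otimes\Z[\xi_{|C|},1/|C|]^{N_G(C)}\big)_{(\ell)},\]
where $(C)$ runs over the conjugacy classes of cyclic subgroups.
\end{enumerate}
\end{corollary}

\begin{proof}
All equivariant maps used below are $\ell$-realizable, and $\eps_dX\cong L_d$. The quotient of $\Delta$ acting faithfully on $L_d$ is the Galois group of a field unramified outside $d$. Write it as $Q\times\Delta'$, where $Q$ is the Sylow $\ell$-subgroup. As a summand of a permutation module, $L_d\otimes\Z_\ell$ is a direct sum of modules
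\[\Z_\ell[Q/Q']\otimes e\Z_\ell[\Delta'],\]
where $e$ is a primitive idempotent of $\Z_\ell[\Delta']$.

Let $E$ be the fixed field of $Q'$. Such a module contributes $e(K_{2i-j}(\OO_E[1/d])\otimes\Z_\ell)$ to the left side of (i), by Theorem~\ref{A}. It contributes $eH^j_{\mathrm{\acute et}}(\OO_E[1/\ell d],\Z_\ell(i))$ to the right side, by Shapiro's lemma. These groups are isomorphic by the Quillen--Lichtenbaum comparison, a consequence of the theorem of Rost and Voevodsky \cite[VI.8.2]{Wb}.

If $Q$ is cyclic, the displayed modules have linearly independent characters. Then \eqref{rank} implies that $L_d$ and $\Z[Y_d]$ are isomorphic over $\Z_\ell$, hence over $\Z_{(\ell)}$. The Galois orbits in $Y_d$ correspond to classes of cyclic subgroups $C$, and the field belonging to such an orbit is $\Q(\xi_{|C|})^{N_G(C)}$. So (ii) follows from Theorem~\ref{B}(i).
\end{proof}

For $A_5$ part (ii) applies at every prime, and gives
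\[
G_n(\Z A_5)\cong K_n(\Z)\oplus K_n(\Z[\tfrac12])\oplus K_n(\Z[\tfrac13])\oplus K_n\big(\Z[\tfrac{1+\sqrt5}2,\tfrac15]\big).
\]

\section{The weak form of the conjecture}

The idempotent belonging to $\rho$ lies in $\Z[1/\omega_\rho][G/\ker\rho]$. The order it cuts out is separable, since its completions are sums of blocks of defect zero. So $(q_\rho,\omega_\rho)_\rho$ is a ramification datum. This order is Morita equivalent to $\Lambda_\rho$; here we use that $g\mapsto g^{-1}$ gives $D_\rho\cong D_\rho^{\op}$. The groups attached to the datum are therefore the groups $G_n(R\otimes\Lambda_\rho)$. For $m\ge1$ put
\[w_m=\sum_\rho q_\rho\,\alpha_{m\omega_\rho}.\]
As in \cite[Section 3]{Sem}, the next argument applies the Brauer--Nesbitt theorem to $G/\ker\rho$.

\begin{lemma}\label{triangular}
The map $w_m$ is an $m$-adapted automorphism of $X$.
\end{lemma}

\begin{proof}
Only invertibility needs a proof. Let $\chi$ and $\psi$ be irreducible characters, with $\chi$ a constituent of $\rho$, and put $d=m\omega_\rho$. The corresponding matrix entry of $w_m$ is $\langle\alpha_d\psi,\chi\rangle$. Since $\alpha_d\psi$ is a virtual character of $G/\ker\psi$, the entry is zero unless $\ker\psi\subset\ker\chi$.

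If the two kernels are equal, we may assume that they are trivial. Then $\chi$ has defect zero at every prime not dividing $d$. By the Brauer--Nesbitt theorem $\chi(g)=0$ unless $g=g_d$, so the entry equals $\langle\psi,\chi\rangle$. Thus the matrix is unitriangular when the characters are ordered by the size of their kernels.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Let $n\ge1$. For $R=\Z[1/m]$ the map $F$ of Proposition~\ref{compare} is injective, because it is bijective for $R=\Q$ and $G_n(\Z[1/m]G)$ embeds in $K_n(\Q G)$ by Lemma~\ref{arith}(iii). We apply this twice.

With $w_1$ and $T=\Q$ it shows that the rank of $G_n(\Z G)$ is at most that of $\bigoplus_\rho G_n(\Lambda_\rho)$. For a prime $\ell$ the map $w_\ell$ is $\ell$-realizable by Lemma~\ref{with}, so we may take $m=\ell$ and $T=\Z_{(\ell)}$. Together with Lemma~\ref{arith}(ii) this gives an embedding of the $\ell$-primary torsion subgroups. Since the groups are finitely generated, the first claim follows.

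The maps $q_\rho$ and $\alpha_d$ preserve $RO(G)$. So Proposition~\ref{zero} applies to $w_1$ and gives the surjection in degree zero.

Finally let $G=S_5\times C_{23}$. The class group of $\Z[\xi_{23}]$ has order $3$ and is generated by a prime above $2$. The prime above $23$ is principal, and $5$ is inert because it is a primitive root modulo $23$. By Theorem~\ref{C} for $S_5$ and $R=\Z C_{23}$, together with Lenstra's formula, $G_0(\Z G)$ has the direct summand
\[G_0(\Z[\xi_{23},1/23])\oplus G_0(\Z[\xi_{23},1/115])\cong\Z^2\oplus(\Z/3)^2.\]
The numbers $\omega_\rho$ for $S_5$ are $1,2,20,24,24,30,30$. For each such number $\omega$ the group $G$ has two orders $\Lambda_\rho$, namely $\Z[1/\omega]$ and $\Z[\xi_{23},1/23\omega]$. Only $\omega=1$ is odd, so the torsion subgroup of $\bigoplus_\rho G_0(\Lambda_\rho)$ has order $3$. Hence there is no embedding.
\end{proof}

\section{Concluding remarks}

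The passage from $\pi_d$ to $\eps_d$ cannot be omitted. Let $G=C_3\rtimes C_4$ be the dicyclic group of order $12$, and let $\chi$ be its faithful irreducible character. Then $\langle\pi_3\chi,1_G\rangle=-1$. For a realizable map this entry is even, because $\chi$ has Schur index $2$. For a general ring $R$ and a prime $\ell\mid s$ that is not invertible in $R$, we do not claim that the sequence in Theorem~\ref{B}(ii) splits.

The idempotents are computable. The $\pi_d$ are read off from the character table and its power maps. Whether $(1+u)^{-1}\pi_d(1+u)$ is realizable depends only on $u$ modulo $s^2$ and on the Brauer classes of the simple factors of $\Q G$. So a suitable $u$ is found by a finite search.

We do not decide whether, for every finite group, the simple factors of $\Q G$ can be distributed among the $d\in\cD$ so that $U_d$ is isomorphic to the product of the factors assigned to $d$. This is now a question in character theory, and it seems to be a deep one. A positive answer would imply that for each irreducible character $\chi$ some element of $G$ has order divisible by all the primes dividing the conductor of $\chi$. This is the square-free part of a well-known problem of Feit \cite{Fe}. Working with idempotent bimodules is what allows Theorem~\ref{A} to bypass it.

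\end{document}
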